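\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\kk}{\Bbbk}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Kb}{\mathcal{K}^{\mathrm{b}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ovl}{\overline}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\prj}{prj}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

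\title[Derived equivalences of orbit categories]
{Derived equivalences of orbit categories without pushdown functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a group $G$ act on a small linear category $R$, and let $E$ be a
$G$-stable tilting subcategory for $R$. Asashiba proved that the orbit
categories $R/G$ and $E/G$ are derived equivalent. We give a short proof
that uses no covering functors, no pushdown to $R/G$, no flatness
hypothesis and no appeal to the Rickard--Keller theorem. We join $R$ to
$E$ by three equivariant dg functors, each satisfying two conditions that
pass to orbit categories by inspection. We also give a brief proof of
Asashiba's characterization of $G$-coverings as universal $G$-invariant
functors.
\end{abstract}

\maketitle

\section*{Introduction}

We fix a group $G$ and a commutative ring $\kk$. Categories, differential
graded (dg) categories and their functors are linear over $\kk$, and an
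ordinary category is viewed as a dg category concentrated in degree $0$.
A (\emph{dg}) \emph{$G$-category} is a (dg) category on which $G$ acts by
(dg) automorphisms, written $x\mapsto\al x$ and $f\mapsto\al f$ for
$\al\in G$. The action need not be free or locally bounded, and $G$ need
not be finite.

\subsection*{Covering technique for derived equivalences}
In \cite{Asa11} Asashiba extended the Galois coverings of Gabriel
\cite{Ga} to arbitrary $G$-categories, in order to free the technique of
\cite{Asa97} from its restrictive hypotheses. The resulting fundamental
theorem \cite[Theorems 4.7 and 4.11]{Asa11} concerns small $\kk$-flat
$G$-categories $R$ and $S$. It says that $R/G$ and $S/G$ are derived
equivalent whenever some $G$-stable tilting subcategory $E$ of
$\Kb(\prj R)$ admits a $G$-equivariant equivalence $E\to S$. The proof
has four steps.
\begin{enumerate}
\item $G$-coverings are characterized by a universal property, which
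identifies their targets with orbit categories
\cite[Proposition 2.6, Theorem 2.9]{Asa11}.
\item The pushdown $\Kb(\prj R)\to\Kb(\prj R/G)$ is computed explicitly,
together with its adjunction and its invariance adjuster, and is shown to
be a $G$-precovering \cite[Theorems 4.3, 4.4]{Asa11}.
\item By (1) and (2), the image of $E$ is a tilting subcategory for $R/G$
equivalent to $E/G$, and hence to $S/G$.
\item The theorem of Rickard \cite{Ric} and Keller \cite[9.2]{Ke94} turns
this tilting subcategory into a derived equivalence.
\end{enumerate}
The generalizations to Grothendieck constructions by Asashiba
\cite{Asa13}, and by Asashiba and Pan \cite{AP} in the dg case, also go
through coverings and assume flatness. The same is true of the study of
standard equivalences by Volkov and Zvonareva \cite{VZ}.

\subsection*{Orbits before homotopy}
Our purpose is to prove this theorem (Theorem \ref{main}) without any of
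the four steps and without flatness. We form orbit categories before
passing to homotopy classes, and we use the following criterion.
Restriction along a dg functor $F$ is a derived equivalence provided that
$F$ is a quasi-isomorphism on morphism complexes and that acyclicity of a
dg module can be tested on the objects $Fx$. The first condition passes
to orbit categories because direct sums are exact. The second passes
because $\calC/G$ has the same objects as $\calC$. It remains to join $R$
to $E$ by equivariant functors of this kind, and the obvious ones will do:
\[
R\longrightarrow\calA\longleftarrow\calB\longrightarrow E .
\]
Here $\calA$ is the dg category of bounded complexes over $\prj R$, and
$\calB$ is the truncation to degrees $\le0$ of its full subcategory on
the objects of $E$. No complex of $R/G$-modules has to be constructed.

We quote only two general facts on dg modules: representable modules
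generate the derived category, and restriction has a left adjoint.
Neither involves groups or tilting. Both already underlie Keller's proof
of the theorem used in step (4).

\subsection*{Sources of the ingredients}
For $G=1$ our argument is a form of Keller's truncation proof of
Rickard's theorem \cite[section 9]{Ke94}, and the criterion above is a
well-known variant of \cite[6.1]{Ke94}. Le Meur
\cite[Proposition 2.4]{LM} used the same truncation to compare two Galois
coverings. The orbit category below is the skew category of Cibils and
Marcos \cite{CM}; dg orbit categories appear in \cite{Ke05}, and the
functoriality of the construction is in \cite{Asa13,AP}. The invariance
of dg orbit categories under equivariant Morita equivalences is not new
as a statement either. For $\kk$-flat categories it is covered by the
second main result of \cite{AP}, and over a field it can be deduced from
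Christ's description \cite{Ch} of skew group dg categories as homotopy
colimits. What we add is its immediate proof from the criterion
(Proposition \ref{descent}), and the observation that this can replace
the whole covering argument.

\subsection*{Contents}
Section 1 recalls orbit categories. Section 2 proves the theorem on
derived equivalences. The characterization of $G$-coverings
\cite[Theorem 2.9]{Asa11} is no longer needed for it, but is the other
principal result of that theory, and in section 3 we deduce it in full
from section 1.

\section{Orbit categories}

In this section $\calC$ and $\calC'$ are dg $G$-categories. Isomorphisms
in a dg category are understood to be closed and of degree $0$.

\begin{dfn}\label{orbit}
The \emph{orbit category} $\calC/G$ is the dg category with the same
objects as $\calC$ and with morphism complexes
\[
(\calC/G)(x,y):=\bigoplus_{\al\in G}\calC(\al x,y).
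\]
We write $f*\al$ for the element $f\colon\al x\to y$ of the summand
indexed by $\al$. Composition is given by
\[
(g*\be)(f*\al):=(g\cdot\be f)*\be\al ,
\]
and the identity of $x$ is $\id_x*1$. The \emph{canonical functor}
$P\colon\calC\to\calC/G$ is the dg functor with $Px:=x$ and $Pf:=f*1$.
We also put $\phi_{\al,x}:=\id_{\al x}*\al\in(\calC/G)(x,\al x)$, so that
\begin{equation}\label{generators}
f*\al=P(f)\,\phi_{\al,x}.
\end{equation}
\end{dfn}

\begin{rmk}
If $\calC$ is an ordinary category, then so is $\calC/G$, and it agrees
with the orbit category of \cite{Asa11}. A morphism $x\to y$ there is a
row and column finite matrix $(f_{\be,\al}\colon\al x\to\be y)$ with
$f_{\ga\be,\ga\al}=\ga f_{\be,\al}$. The formula
$f_{\be,\al}=\be f_{1,\be^{-1}\al}$ shows that such matrices correspond
bijectively to the finite sums $\sum_\al f_{1,\al}*\al$. It also gives
$(gf)_{1,\mu}=\sum_{\be\al=\mu}g_{1,\be}\cdot\be f_{1,\al}$, so the
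bijection respects composition. The matrices
$(\delta_{\al,\be}\,\al f)$ and $(\delta_{\al,\be\mu}\,\id_{\al x})$,
which define $Pf$ and $\phi_{\mu,x}$ in \cite{Asa11}, go to $f*1$ and
$\id_{\mu x}*\mu$.
\end{rmk}

\begin{dfn}
A \emph{$G$-equivariant} dg functor $(F,\rho)\colon\calC\to\calC'$ is a
dg functor $F$ with isomorphisms $\rho_{\al,x}\colon\al Fx\to F\al x$
that are natural in $x$ (for morphisms of all degrees) and satisfy
\begin{equation}\label{cocycle}
\rho_{\be\al,x}=\rho_{\be,\al x}\cdot\be(\rho_{\al,x})
\qquad(\al,\be\in G,\ x\in\calC).
\end{equation}
Taking $\al=\be=1$ shows that $\rho_{1,x}=\id_{Fx}$. If $F$ commutes with
the actions, we take every $\rho_{\al,x}$ to be an identity.
\end{dfn}

\begin{lem}\label{functor}
A $G$-equivariant dg functor $(F,\rho)\colon\calC\to\calC'$ induces a dg
functor
\[
F/G\colon\calC/G\to\calC'/G,\qquad x\mapsto Fx,\qquad
f*\al\mapsto\bigl(F(f)\rho_{\al,x}\bigr)*\al .
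\]
\end{lem}

\begin{proof}
Degrees and differentials are preserved since $\rho_{\al,x}$ is closed of
degree $0$, and identities are preserved since $\rho_{1,x}=\id$. For
$f\colon\al x\to y$ and $g\colon\be y\to z$, naturality and
\eqref{cocycle} give
\[
F(g)\rho_{\be,y}\cdot\be\bigl(F(f)\rho_{\al,x}\bigr)
=F(g)F(\be f)\rho_{\be,\al x}\cdot\be(\rho_{\al,x})
=F(g\cdot\be f)\rho_{\be\al,x}.
\]
Thus composition is preserved.
\end{proof}

\section{Pullup functors and derived equivalences}

Every dg category whose modules we consider has only a set of isomorphism
classes of objects, so that it may be treated as small. A \emph{dg
$\calC$-module} $M$ is a contravariant dg functor from $\calC$ to
complexes of $\kk$-modules. It is \emph{acyclic} if every $M(x)$ is, that
is, if $M$ vanishes in the derived category $\calD(\calC)$. For an
ordinary category, dg modules are complexes of modules, and
$\calD(\calC)=\calD(\Mod\calC)$. Two categories are \emph{derived
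equivalent} if their derived categories are triangle equivalent.

The \emph{pullup} along a dg functor $F\colon\calC\to\calC'$ is the
triangle functor
\[
F^*\colon\calD(\calC')\to\calD(\calC),\qquad M\mapsto M\circ F .
\]
It preserves direct sums, as these are formed objectwise. We use two
standard consequences of the existence of projective resolutions of dg
modules. They hold over any commutative ring
\cite[3.1, 4.2, 6.1, 6.2]{Ke94}.
\begin{itemize}
\item[(D1)] A strictly full triangulated subcategory of $\calD(\calC)$
that is closed under direct sums and contains every $\calC(-,x)$ is
$\calD(\calC)$ itself.
\item[(D2)] The triangle functor $F^*$ has a left adjoint $L$, the
derived tensor product with $\calC'$ over $\calC$. One has
$L\,\calC(-,x)\cong\calC'(-,Fx)$, and the unit at $\calC(-,x)$ is then
the map $\calC(-,x)\to\calC'(F-,Fx)$ given by $F$.
\end{itemize}

\begin{dfn}
We call a dg functor $F\colon\calC\to\calC'$ a \emph{Morita functor} if
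\begin{itemize}
\item[(M1)] $F\colon\calC(x,y)\to\calC'(Fx,Fy)$ is a quasi-isomorphism
for all $x,y\in\calC$; and
\item[(M2)] a dg $\calC'$-module $M$ is acyclic as soon as $M(Fx)$ is
acyclic for all $x\in\calC$.
\end{itemize}
\end{dfn}

For example, an equivalence of ordinary categories is a Morita functor.

\begin{lem}\label{criterion}
The pullup along a Morita functor $F$ is a triangle equivalence.
\end{lem}

\begin{proof}
Let $\eta$ and $\varepsilon$ be the unit and the counit of the adjunction
(D2). By (M1), $\eta$ is invertible on representable modules. Since
$F^*L$ is a triangle functor preserving direct sums, (D1) shows that
$\eta$ is invertible everywhere. For $M\in\calD(\calC')$, the identity
$F^*(\varepsilon_M)\,\eta_{F^*M}=\id$ now shows that $F^*$ annihilates
the cone of $\varepsilon_M$. This cone is zero by (M2), so $\varepsilon$
is invertible as well.
\end{proof}

\begin{prp}\label{descent}
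If $(F,\rho)\colon\calC\to\calC'$ is a $G$-equivariant Morita functor,
then $F/G\colon\calC/G\to\calC'/G$ is a Morita functor.
\end{prp}

\begin{proof}
On morphism complexes, $F/G$ is the direct sum over $\al\in G$ of the
quasi-isomorphisms
$\calC(\al x,y)\to\calC'(F\al x,Fy)\cong\calC'(\al Fx,Fy)$.
This gives (M1). A dg $\calC'/G$-module $M$ and the dg $\calC'$-module
$M\circ P$ have the same value at every object. Hence (M2) for $F$ gives
(M2) for $F/G$.
\end{proof}

\begin{ntn}
Let $R$ be a small ordinary $G$-category, and $\prj R$ the category of
direct summands of finite direct sums of modules $R(-,x)$. We denote by
$\calA$ the dg category of bounded complexes over $\prj R$ with the usual
Hom complexes. Thus
\begin{equation}\label{cohomology}
H^i\calA(U,V)=\Kb(\prj R)(U,V[i])\qquad(i\in\mathbb Z),
\end{equation}
where $\Kb(\prj R)$ is the bounded homotopy category. The group $G$ acts
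on $\Mod R$ by $({}^\al X)(z):=X(\al^{-1}z)$, and there are isomorphisms
of $R$-modules
\begin{equation}\label{yoneda}
\rho_{\al,x}\colon{}^\al R(-,x)=R(\al^{-1}-,x)\to R(-,\al x),\qquad
h\mapsto\al h .
\end{equation}
So the action preserves $\prj R$. Applied termwise, it makes $\calA$ a dg
$G$-category and $\Kb(\prj R)$ a $G$-category.
\end{ntn}

A full triangulated subcategory is \emph{thick} if it is closed under
isomorphisms and direct summands, and $\thick E$ is the least thick
subcategory containing $E$. A bounded complex is built from its terms by
shifts and cones. Therefore the only thick subcategory of $\Kb(\prj R)$
containing every $R(-,x)$ is the whole category.

\begin{dfn}
A full subcategory $E$ of $\Kb(\prj R)$ is a \emph{tilting subcategory}
for $R$ if
\begin{itemize}
\item[(T1)] $\Kb(\prj R)(U,V[i])=0$ whenever $U,V\in E$ and $i\ne0$; and
\item[(T2)] $\thick E$ contains every $R(-,x)$, or equivalently
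$\thick E=\Kb(\prj R)$.
\end{itemize}
It is \emph{$G$-stable} if the action of $G$ preserves its objects.
\end{dfn}

\begin{lem}\label{thick}
Let $M$ be a dg $\calA$-module. The complexes $U$ with $M(U)$ acyclic
form a thick subcategory $\calN$ of $\Kb(\prj R)$.
\end{lem}

\begin{proof}
Since $M$ preserves homotopies, each $U\mapsto H^iM(U)$ is an additive
functor on $\Kb(\prj R)$. Hence $\calN$ contains the contractible
complexes and is closed under isomorphisms and direct summands. Since $M$
is an additive functor on all morphisms of degree $0$, closed or not, it
takes a termwise split exact sequence to a short exact sequence of
complexes. So if two terms of such a sequence lie in $\calN$, the third
does too. Apply this to
\[
0\to V\to\Cone(u)\to U[1]\to0
\]
for a chain map $u\colon U\to V$. The case $u=\id_U$ shows that
$U\in\calN$ if and only if $U[1]\in\calN$. The general case then shows
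that $\calN$ is closed under cones.
\end{proof}

We can now prove \cite[Theorems 4.7 and 4.11]{Asa11}, with the flatness
hypothesis omitted.

\begin{thm}\label{main}
Let $R$ be a small $G$-category and $E$ a $G$-stable tilting subcategory
for $R$. Then $R/G$ is derived equivalent to $E/G$. More generally, it is
derived equivalent to $S/G$ for every $G$-category $S$ admitting a
$G$-equivariant equivalence $K\colon E\to S$.
\end{thm}

\begin{proof}
Let $\calB$ have the same objects as $E$, and put
\[
\calB(U,V):=\bigl(\cdots\to\calA(U,V)^{-2}\to\calA(U,V)^{-1}
\to Z^0\calA(U,V)\to0\to\cdots\bigr),
\]
where $Z^0\calA(U,V)$ consists of the chain maps. These subcomplexes
contain the identities and are closed under composition and under the
action of $G$. So $\calB$ is a dg $G$-category. Consider the dg functors
\begin{equation}\label{zigzag}
R\xrightarrow{\ Y\ }\calA\xleftarrow{\ I\ }\calB
\xrightarrow{\ Q\ }E\xrightarrow{\ K\ }S .
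\end{equation}
Here $Yx$ is the module $R(-,x)$ placed in degree $0$, and $I$ is the
inclusion. The functor $Q$ is the identity on objects, takes a chain map
to its homotopy class, and vanishes in negative degrees.

\emph{All four functors are $G$-equivariant.} For $K$ this is assumed,
and $I$ and $Q$ commute with the actions. For $Y$ take the isomorphisms
\eqref{yoneda}. They are natural in $x$ because
$\al(fh)=\al f\cdot\al h$, and they satisfy \eqref{cocycle} because
$(\be\al)h=\be(\al h)$.

\emph{All four are Morita functors.} This is clear for the equivalence
$K$. Condition (M1) holds for $Y$ by the Yoneda lemma. It holds for $I$
and $Q$ because, by (T1) and \eqref{cohomology}, the cohomology of
$\calA(U,V)$ for $U,V\in E$ is $E(U,V)$, concentrated in degree $0$.
Condition (M2) holds for $Q$ because $Q$ is the identity on objects. It
holds for $Y$ and $I$ by Lemma \ref{thick}, because the modules $R(-,x)$
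generate $\Kb(\prj R)$ as a thick subcategory, and by (T2) so do the
objects of $E$.

By Proposition \ref{descent} and Lemma \ref{criterion}, the pullups along
$Y/G$, $I/G$, $Q/G$ and $K/G$ are therefore triangle equivalences
\[
\calD(R/G)\xleftarrow{\ \sim\ }\calD(\calA/G)
\xrightarrow{\ \sim\ }\calD(\calB/G)
\xleftarrow{\ \sim\ }\calD(E/G)
\xleftarrow{\ \sim\ }\calD(S/G).\qedhere
\]
\end{proof}

The \emph{skew group category} $R*G$ of \cite{Asa11} is a skeleton of the
idempotent completion of $R/G$. We recover \cite[Corollary 4.12]{Asa11}.

\begin{cor}
Under the hypotheses of Theorem \ref{main}, the categories $R*G$ and
$S*G$ are derived equivalent.
\end{cor}

\begin{proof}
The natural functor $R/G\to R*G$ is fully faithful, and every object of
$R*G$ is a retract of an object in its image. Hence it is a Morita
functor, and so is $S/G\to S*G$. Apply Lemma \ref{criterion} and Theorem
\ref{main}.
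\end{proof}

\begin{rmk}
Each functor $F$ in \eqref{zigzag} satisfies $(F/G)P=PF$. Thus the proof
gives equivalences $\calD(R/G)\simeq\calD(S/G)$ and
$\calD(R)\simeq\calD(S)$ that commute, up to isomorphism, with the
pullups along the canonical functors.
\end{rmk}

\section{Covering functors}

In this section all categories are ordinary ones, and $\calC$ is a
$G$-category. The passage from $F$ to $\ovl F$ below is the group case of
the adjunction in \cite[section 5]{Asa13}, and Lemma \ref{dictionary} is
a form of the $2$-universality that \cite[Corollary 2.7]{Asa11}
attributes to Keller.

\begin{dfn}
A \emph{$G$-invariant} functor $F=(F,\psi)\colon\calC\to\calC'$ is a
$G$-equivariant functor for the trivial action on $\calC'$. Explicitly,
the $\psi_{\al,x}\colon Fx\to F\al x$ are natural isomorphisms with
$\psi_{\be\al,x}=\psi_{\be,\al x}\psi_{\al,x}$. A morphism
$(F,\psi)\to(F',\psi')$ is a natural transformation $\eta$ with
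$\eta_{\al x}\psi_{\al,x}=\psi'_{\al,x}\eta_x$. For a functor
$H\colon\calC'\to\calC''$, we write $HF$ for the $G$-invariant functor
$(HF,H\psi)$.

(1) $F$ is a \emph{$G$-precovering} if all the maps
\begin{equation}\label{bar}
\bigoplus_{\al\in G}\calC(\al x,y)\to\calC'(Fx,Fy),\qquad
f*\al\mapsto F(f)\psi_{\al,x},
\end{equation}
are bijective. It is a \emph{$G$-covering} if it is also dense, that is,
essentially surjective.

(2) A member $F$ of a class of $G$-invariant functors from $\calC$ is
\emph{universal} in that class if, for each member $F'$, there is a
functor $H$, unique up to isomorphism, with $F'\cong HF$ as $G$-invariant
functors.
\end{dfn}

The pair $P=(P,\phi)$ is $G$-invariant. Indeed, for $f\colon x\to y$ we
have $\phi_{\al,y}P(f)=(\al f)*\al=P(\al f)\phi_{\al,x}$. Moreover
$\phi_{\be,\al x}\phi_{\al,x}=\phi_{\be\al,x}$ and $\phi_{1,x}=\id$,
which also shows that each $\phi_{\al,x}$ is invertible.

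\begin{lem}\label{dictionary}
For a $G$-invariant functor $F\colon\calC\to\calC'$, the assignment
$x\mapsto Fx$ and the maps \eqref{bar} form a functor
$\ovl F\colon\calC/G\to\calC'$. Furthermore:
\begin{itemize}
\item[(a)] $\ovl FP=F$ as $G$-invariant functors, $\ovl P=\id$, and
$\ovl{HF}=H\ovl F$;
\item[(b)] $F\cong F'$ as $G$-invariant functors if and only if
$\ovl F\cong\ovl{F'}$.
\end{itemize}
\end{lem}

\begin{proof}
As $G$ acts trivially on $\calC'$, the rule $h*\al\mapsto h$ is a functor
$\calC'/G\to\calC'$. Its composite with the functor $F/G$ of Lemma
\ref{functor} is $\ovl F$. Part (a) is read off from \eqref{bar} and
\eqref{generators}. By \eqref{generators}, a family
$\eta_x\colon Fx\to F'x$ is a natural transformation $\ovl F\to\ovl{F'}$
exactly when it is natural for the morphisms $P(f)$ and $\phi_{\al,x}$.
These are the two conditions for $\eta$ to be a morphism $F\to F'$ of
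$G$-invariant functors, whence (b).
\end{proof}

The following is \cite[Theorem 2.9]{Asa11}.

\begin{thm}
These conditions on a $G$-invariant functor $F\colon\calC\to\calC'$ are
equivalent:
\begin{enumerate}
\item $F$ is a $G$-covering;
\item $F$ is a $G$-precovering, universal in the class of
$G$-precoverings from $\calC$;
\item $F$ is universal in the class of all $G$-invariant functors from
$\calC$;
\item $F\cong HP$ as $G$-invariant functors, for some equivalence
$H\colon\calC/G\to\calC'$;
\item $F=HP$ as $G$-invariant functors, for some equivalence
$H\colon\calC/G\to\calC'$.
\end{enumerate}
\end{thm}

\begin{proof}
We use Lemma \ref{dictionary} throughout. By definition, $F$ is a
$G$-precovering if and only if $\ovl F$ is fully faithful, and (1) says
that $\ovl F$ is an equivalence. In particular $P$ is a $G$-covering.

Condition (1) gives (5) with $H:=\ovl F$, and (5) gives (4). From (4) we
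get $\ovl F\cong H\ovl P=H$, and hence (1).

Assume (1). The relation $F'\cong HF$ means $\ovl{F'}\cong H\ovl F$. As
$\ovl F$ is an equivalence, this has exactly one solution $H$ up to
isomorphism. So (2) and (3) hold.

Assume (2) or (3). Both $P$ and $F$ belong to the class in question.
Choose $H$ with $P\cong HF$, so that $\id\cong H\ovl F$. Then
$(\ovl FH)F\cong\ovl FP=F$, and uniqueness gives $\ovl FH\cong\id$. Thus
$\ovl F$ is an equivalence, which is (1).
\end{proof}

\end{document}
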